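\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\title{The slope inequality for fibrations with Gorenstein general fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cD}{{\mathcal D}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Diff}{Diff}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{op}[thm]{Open problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
Let $f\colon X\to B$ be an $n$-fold fibred over a curve, with $K_{X/B}$ nef and with Gorenstein canonically polarized general fibre. We prove that $K_{X/B}^n\geq \sigma_n\deg f_*\omega_{X/B}$, where $\sigma_n=\frac{n+1}{n}$ for odd $n$ and $\sigma_n=\frac{4n-2}{3n-3}$ for even $n$. The inequality is sharp for every $n\geq 3$.
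\end{abstract}
\maketitle

\section{\bf Introduction}

A basic tool in the study of fibred surfaces and of the moduli of curves is the slope inequality of Xiao \cite{Xiao} and Cornalba--Harris \cite{CH}: a relatively minimal fibration of genus $g\ge 2$ satisfies $K_{X/B}^2\geq \frac{4g-4}{g}\deg f_*\omega_{X/B}$. In particular the slope of a fibred surface is at least $2$, and this value is attained in genus $2$.

Ohno \cite{Ohno} obtained slope inequalities for 3-folds, and Barja--Stoppino \cite{BS} conjectured one in every dimension. Hu--Zhang \cite{HZ} disproved that conjecture and asked for the sharp lower bound of $K_{X/B}^n/\deg f_*\omega_{X/B}$. They showed that it is $\frac43$ for relatively minimal 3-folds. For general $n$, Codogni--Tasin--Viviani \cite{CTV} showed that the best constant for stable families decays at least doubly exponentially, and that it is at least $1$ if the general fibre has Cartier canonical divisor \cite[Theorem B(4)]{CTV}. As far as we know, $1$ is the best available bound for such fibres when $n\geq 4$.

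In this paper we answer the question of Hu--Zhang for these fibres in all dimensions.

\begin{thm}\label{main}
Let $f\colon X\to B$ be a fibration from a normal projective variety of dimension $n\geq 3$ onto a smooth projective curve. Assume that $K_{X/B}$ is $\bQ$-Cartier and nef, and that the canonical divisor of the general fibre $F$ is Cartier and ample. Then
$$K_{X/B}^n\ \geq\ \sigma_n\deg f_*\omega_{X/B},\qquad
\sigma_n=\begin{cases}\dfrac{n+1}{n}& \text{if $n$ is odd},\\[3mm]
\dfrac{4n-2}{3n-3}& \text{if $n$ is even}.\end{cases}$$
Equality with $\deg f_*\omega_{X/B}>0$ occurs for every $n$: for odd $n$ with $X$ smooth, and for even $n$ with all fibres Gorenstein and log canonical. It forces $K_F^{n-1}=1$ for odd $n$ and $K_F^{n-1}=2$ for even $n$.
\end{thm}

The total space need not be Gorenstein, and nothing is assumed about the special fibres. The theorem applies to relatively minimal fibrations with Gorenstein general fibre of general type, since passing to the relative canonical model changes neither side. It also applies to KSB-stable families with normal Gorenstein general fibre, for which $K_{X/B}$ is nef (see \cite{CTV}). In the language of moduli, $\sigma_n$ is the largest $t$ such that $\lambda_{CM}-t\lambda_1$ has non-negative degree on all these families. For even $n$, we do not determine the best constant in the smaller class of fibres with canonical singularities.

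The difficult fibres are those of volume $1$ and $2$. For them Xiao's method is insufficient, and the missing amount has to be found in the base locus of the canonical system. Adjunction on a horizontal component of the base locus serves this purpose in the Noether inequalities of Catanese--Chen--Zhang \cite{CCZ}, Chen--Chen \cite{CC} and Chen--Lai \cite[Proposition 6.2]{CL}, where the fibres of the canonical map are curves. Here the base locus may have any dimension, and discrepancies over the special fibres are not under control. We therefore cut by one section at a time, normalize, and keep track of the different. In volume $2$ the critical case turns out to contain a transversal $A_1$ singularity, which allows one more adjunction and gives the exact constant.

The ground field is $\bC$.

\section{\bf Heights, weights and adjunction on the generic fibre}

Let $f$ be as in Theorem \ref{main}. Put
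$$m=n-1,\qquad L=K_{X/B},\qquad \cE=f_*\omega_{X/B},\qquad v=K_F^m,$$
and let $\Phi$ be the numerical class of a fibre of $f$. Pull-backs of $L$ and $\Phi$ are denoted by the same letters. Let $\Omega$ be an algebraic closure of $\bC(B)$. From now on $F$ is the geometric generic fibre, a normal variety over $\Omega$.

A {\it variety over $F$} is a normal projective $\Omega$-variety $Z$ with a finite morphism to $F$. A {\it model} of $Z$ consists of a finite cover $B'\to B$ by a smooth curve, a normal projective variety $\cZ$ fibred over $B'$ with geometric generic fibre $Z$, and a $B$-morphism $\cZ\to X$ extending $Z\to F$. With $k=\dim Z$, the degree and the height of $Z$ are
$$\deg Z=(L^k)_Z\in{\mathbb Z}_{>0},\qquad h(Z)=\frac{(L^{k+1})_{\cZ}}{[B':B]}\geq 0 .$$
The height is independent of the model, and $h(F)=K_{X/B}^n$. We define the degree and height of a subvariety of $Z$ through its normalization, and extend them linearly to cycles.

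\begin{defn}
A non-zero section $s\in H^0(F,K_F)=\cE\otimes\Omega$ {\it has weight} $w\in\bQ$ if, on some finite cover $B'$, it spans the generic fibre of a line subbundle $\mathcal A\subset\cE_{B'}$ with $\deg\mathcal A\geq w[B':B]$.
\end{defn}

Suppose that $s$ has weight $w$ and $s|_Z\neq0$. If $qL$ is Cartier, then $s^q$ defines a section of $\OO(qL)\otimes\mathcal A^{-q}$ on any model of $Z$ over a sufficiently large $B'$. So that model carries an effective $\bQ$-Cartier $\bQ$-divisor
\begin{equation}\label{Ds}
\cD_s\equiv L-w\Phi\quad\text{with generic fibre }\dv(s|_Z).
\end{equation}
Intersecting with $L^k$ and discarding the vertical components, we get
\begin{equation}\label{cut}
h(Z)\geq w\deg Z+h(\dv(s|_Z)).
\end{equation}

The next lemma is a known geometric form of the absolute Siegel lemma (cf.\ \cite{RT}).

\begin{lem}\label{dense}
Let $\cG\subset\cE$ be a subbundle and let $w<\mu_{\min}(\cG)$ be rational. Then the sections of weight $w$ are Zariski dense in $\cG\otimes\Omega$.
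\end{lem}

\begin{proof}
Let $P\to B$ be the bundle of lines in $\cG$, and let $-\xi$ be the class of the tautological subbundle. Since $\mu_{\max}(\cG^\vee)+w<0$, the class $\xi+w\Phi$ is not pseudo-effective. By \cite[Theorem 0.2]{BDPP}, $P$ is covered by irreducible curves $C$ with $(\xi+w\Phi)\cdot C<0$. They dominate $B$, as $\xi$ is relatively ample. On the normalization $B'$ of $C$, the tautological subbundle has degree greater than $w[B':B]$. The resulting $\Omega$-points and their Galois conjugates are dense.
\end{proof}

\begin{defn}
Let $\Theta$ be an effective $\bQ$-divisor on a variety $Z$ over $F$. The pair $(Z,\Theta)$ {\it has type} $(\alpha,\beta)$ if some model $\cZ\to B'$ carries an effective $\bQ$-divisor $\Delta$ with generic fibre $\Theta$ such that $K_{\cZ/B'}+\Delta$ is $\bQ$-Cartier and
$$K_{\cZ/B'}+\Delta\equiv \alpha L-\beta\Phi .$$
\end{defn}

Thus $(F,0)$ has type $(1,0)$. We may decrease $\beta$ by adding fibres to $\Delta$. We may also enlarge $B'$. Indeed, let $\pi\colon\cZ'\to\cZ$ be the normalized base change by $B''\to B'$. Consider a fibre component of $\cZ'$ of multiplicity $b$, and let $e'\leq e$ be the corresponding ramification indices of $\pi$ and of $B''\to B'$. Its coefficient in the vertical divisor $\pi^*K_{\cZ/B'}-K_{\cZ'/B''}$ is $(e-1)b-(e'-1)\geq0$.

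\begin{lem}\label{adj}
Suppose that $(Z,\Theta)$ has type $(\alpha,\beta)$.
\begin{enumerate}
\item If $s$ has weight $w$ and $s|_Z\neq 0$, then $(Z,\Theta+\dv(s|_Z))$ has type $(\alpha+1,\beta+w)$.
\item If a prime divisor $Y$ has coefficient $1$ in $\Theta$, and $Y^\nu$ is its normalization, then $(Y^\nu,\Diff_{Y^\nu}(\Theta-Y))$ has type $(\alpha,\beta)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), add $\cD_s$ to $\Delta$. For (2), enlarge $B'$ so that $Y$ is defined over $\bC(B')$, and let $\cY\subset \cZ$ be its closure. Then
$$(K_{\cZ/B'}+\Delta)|_{\cY^\nu}\sim_\bQ K_{\cY^\nu/B'}+\Diff_{\cY^\nu}(\Delta-\cY).$$
The different of an effective divisor is effective, whatever the singularities of the normal variety $\cZ$ are \cite[\S4.1]{Kol}.
\end{proof}

The following estimate is a relative counterpart of the non-negativity of the sectional genus \cite{Fuj, Hor}. Those results concern Cartier divisors, whereas $L$ is only known to be Cartier on the generic fibre.

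\begin{thm}\label{key}
Suppose that $(Z,\Theta)$ has type $(\alpha,\beta)$, $\dim Z=k$ and $\deg Z=1$. Then
$$(\alpha+k)\,h(Z)\geq\beta+h(\Theta).$$
\end{thm}

\begin{proof}
Let $g\colon\cY\to B'$ be a resolution of the model $\cZ$, with geometric generic fibre $Y$. Intersecting the defining relation with $L^k$ gives
$$\alpha h(Z)-\beta\geq \frac{K_{\cY/B'}\cdot L^k}{[B':B]}+h(\Theta).$$
So it suffices to prove
\begin{equation}\label{genus}
(K_{\cY/B'}+kL)\cdot L^k\geq0 .
\end{equation}
This is clear for $k=0$, since then $\cY=B'$. Let $k\geq1$.

{\it Case 1: $H^0(Y,K_Y+tL)\neq0$ for some integer $1\leq t\leq k$.} Let $A$ be ample on $\cY$ and let $\delta>0$ be rational. Choose $\Delta'\sim_\bQ kL+\delta A$ with $(\cY,\Delta')$ klt. For sufficiently divisible $q$, the bundle $g_*\OO(q(K_{\cY/B'}+\Delta'))$ is non-zero. It is nef, because such direct images are weakly positive for every projective log canonical pair (\cite[Theorem 4.13]{Cam}, \cite[Theorem 1.1]{Fjn}). Hence $K_{\cY/B'}+kL+\delta A$ is pseudo-effective. As $L$ is nef, letting $\delta\to0$ gives (\ref{genus}).

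{\it Case 2: $H^0(Y,K_Y+tL)=0$ for $t=1,\dots,k$.} Since $L|_Y$ is nef, big and Cartier, a theorem of Fujita \cite[Theorem 2.2]{Fuj} gives a birational morphism $Y\to\bP^k$ under which $L|_Y$ is the pull-back of $\OO(1)$. Take $j>0$ with $jL$ Cartier. Then $\cG_j=g_*\OO(jL)$ has rank $N=\binom{j+k}{k}$.

Outside a subset of codimension $2$ in $\cY$, there are local analytic coordinates $y_0,\dots,y_k$ in which $g$ is given by $y_0^e$ for some $e\geq1$. The fields $\partial/\partial y_1,\dots,\partial/\partial y_k$ span the foliation defined by $g$. Its canonical divisor is $K_{\cY/B'}-R$, where $R\geq0$ is the sum of the differences between the fibres and their reductions. For a local basis $a_1,\dots,a_N$ of $\cG_j$, form the Wronskian $\det(\partial^Ia_l)_{|I|\leq j,\,l\le N}$ with respect to $y_1,\dots,y_k$. It is non-zero, since on $Y$ the $a_l$ form a basis of the polynomials of degree at most $j$ in $k$ variables. As $\frac1k\sum_{|I|\leq j}|I|=\frac{jN}{k+1}$, the Wronskians define a non-zero homomorphism
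$$g^*\det\cG_j\longrightarrow\OO_\cY\Big(jNL+\frac{jN}{k+1}(K_{\cY/B'}-R)\Big).$$
Intersecting with $L^k$, we obtain
$$(K_{\cY/B'}+(k+1)L)\cdot L^k\geq\frac{(k+1)\deg\cG_j}{jN}.$$
By Riemann--Roch on $B'$ and asymptotic Riemann--Roch for the nef divisor $L$,
$$\deg\cG_j\geq h^0(\cY,jL)-h^1(\cY,jL)+O(j^k)=\frac{j^{k+1}}{(k+1)!}L^{k+1}+O(j^k).$$
Letting $j\to\infty$ gives $(K_{\cY/B'}+(k+1)L)\cdot L^k\geq L^{k+1}$, which is (\ref{genus}).
\end{proof}

\section{\bf Reduction to a linear system composed with a pencil}

Let $\mu_1\geq\dots\geq\mu_r$ be the positive Harder--Narasimhan slopes of $\cE$, each repeated according to the rank of its graded piece. Then $\deg\cE\leq\sum\mu_i$. Since $h(F)\geq0$, we may assume $r\geq1$. Fix a rational number $0<\varepsilon<\mu_r$ and put
$$w_i=\mu_i-\varepsilon,\qquad W=w_1+\dots+w_r .$$
As $\varepsilon$ is arbitrary, it suffices to show that $h(F)\geq\sigma_nW$.

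Let $E_i\subset H^0(F,K_F)$ be the geometric generic fibre of the smallest Harder--Narasimhan subbundle of rank at least $i$, and put $E=E_r$. By Lemma \ref{dense}, the sections of weight $w_i$ are dense in $E_i$. In particular (\ref{cut}) gives
\begin{equation}\label{top}
h(F)\geq vw_1 .
\end{equation}

Assume now that $r\geq2$, and let $d\geq1$ be the dimension of the image of the rational map defined by $E$. Let $\widetilde F\to F$ be a resolution on which the moving part $H$ of $E$ is base point free. Put $v_j=L^{m-j}\cdot H^j$. These are integers with
$$v=v_0\geq v_1\geq\dots\geq v_d\geq1 .$$
The Khovanskii--Teissier inequalities $v_j^2\geq v_{j-1}v_{j+1}$ \cite[\S1.6]{Laz} show that
\begin{equation}\label{flat}
v_{d-1}=v_d\quad\Longrightarrow\quad v_0=v_1=\dots=v_d .
\end{equation}

Put $p=r-d+1\geq2$. Since $\dim E_i\geq i$, a general flag in $E$ has the form $\langle s_r\rangle\subset\langle s_r,s_{r-1}\rangle\subset\cdots$ with $s_i\in E_i$. By density, we can therefore choose $s_i\in E_i$ of weight $w_i$, for $p<i\leq r$, which span a general partial flag. For $j\leq d-1$, the moving divisors of $s_r,\dots,s_{r-j+1}$ cut out a smooth irreducible subvariety of $\widetilde F$, by Bertini's theorem. Let $V_j$ be the normalization of its image in $F$, so that $V_0=F$. Then $\deg V_j=v_j$, and the moving part of $E$ on $V_j$ has degree $v_{j+1}$. Put
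$$V=V_{d-1},\qquad k=\dim V=n-d .$$
Repeated use of (\ref{cut}) gives
\begin{equation}\label{red}
h(F)\geq h(V)+\sum_{i>p}v_{r-i}\,w_i .
\end{equation}

The system $E|_V$ maps $V$ onto a general linear curve section of the image of $F$, which is a non-degenerate curve in $\bP^{p-1}$. For $i\leq p$, the image of $E_i$ in $E|_V$ has dimension at least $i$. Having fixed $V$, we choose general sections $s_i\in E_i$ of weight $w_i$ for $i\leq p$. They restrict to a basis of $E|_V$. Let $D_i$ be the degree of the moving part of $\langle s_1,\dots,s_i\rangle$ on $V$. This moving part comes from a linear series of dimension $i-1$ on a curve, so
$$D_i\geq i-1,\qquad D_1=0,\qquad D_p=v_d .$$
We now apply Xiao's argument \cite{Xiao} to $V$.

\begin{lem}\label{xiao}
We have
$$h(V)\geq\sum_{i=1}^{p-1}(D_i+D_{i+1})(w_i-w_{i+1})+(v_d+v_{d-1})w_p .$$
In particular,
\begin{equation}\label{lin}
h(V)\geq2(w_1+\dots+w_p)-w_1+(v_{d-1}+v_d-2p+1)w_p .
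\end{equation}
\end{lem}

\begin{proof}
Take a smooth model of $V$ carrying the divisors $\cD_i=\cD_{s_i}$ of (\ref{Ds}). After blowing up, we may assume that for each $i\leq p$ the divisors $\cD_j-G_i$ ($j\leq i$) have no common point, where $G_i=\min(\cD_1,\dots,\cD_i)$. Put $N_i=L-G_i-w_i\Phi$. Since
$$N_i\equiv(\cD_j-G_i)+(w_j-w_i)\Phi\quad\text{for all }j\leq i,$$
the class $N_i$ is nef. Its degree on the generic fibre is $D_i$. Divide all intersection numbers by $[B':B]$. As $G_i\geq G_{i+1}$ and $G_p\geq0$, we have
\begin{align*}
L^{k-1}\cdot(N_{i+1}^2-N_i^2)&\geq(D_i+D_{i+1})(w_i-w_{i+1}),\\
L^{k-1}\cdot(L^2-N_p^2)&\geq(v_d+v_{d-1})w_p .
\end{align*}
Adding these and using $L^{k-1}\cdot N_1^2\geq0$ gives the first assertion. The second follows from $D_i\geq i-1$.
\end{proof}

\begin{prop}\label{large}
We have $h(F)\geq\frac{2v}{v+1}W$.
\end{prop}

\begin{proof}
For $r=1$ this follows from (\ref{top}). Let $r\geq2$, and recall that $v_{d-1}\geq v_d\geq p-1$.

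If $v_{d-1}\geq p$, then $v_j\geq2$ for $j\leq d-1$. So (\ref{red}) and (\ref{lin}) give $h(F)\geq2W-w_1$, and we conclude by (\ref{top}).

Otherwise $v_{d-1}=v_d=p-1$. Then all $v_j$ equal $v$ by (\ref{flat}), and $E|_V$ has no fixed part. On each component $\Gamma$ of $\dv(s_1|_V)$ some $s_i$ with $i\leq p$ is non-zero, so $h(\Gamma)\geq w_p\deg\Gamma$. Hence (\ref{cut}) and (\ref{lin}) give
$$h(V)\geq v(w_1+w_p),\qquad h(V)\geq2(w_1+\dots+w_p)-(w_1+w_p).$$
Therefore $h(V)\geq\frac{2v}{v+1}(w_1+\dots+w_p)$. We conclude by (\ref{red}), since $v\geq\frac{2v}{v+1}$.
\end{proof}

\section{\bf The fibres of volume 1 and 2}

We keep the notation of the previous section.

\begin{thm}\label{one}
If $v=1$, then $h(F)\geq\frac{n+1}{n}W$.
\end{thm}

\begin{proof}
Take any basis $s_1,\dots,s_r$ of $E$ in which $s_i$ has weight $w_i$, and put $Z_0=F$. Suppose that $Z_{j-1}$ has degree $1$ and positive dimension, and that $s_j,\dots,s_r$ are linearly independent on it. Then $\dv(s_j|_{Z_{j-1}})$ is a prime divisor of degree $1$. Let $Z_j$ be its normalization. A section of $L$ on $Z_{j-1}$ which vanishes on this divisor is proportional to $s_j$, so $s_{j+1},\dots,s_r$ are independent on $Z_j$. The image of $Z_j$ in $F$ is the common zero set of $s_1,\dots,s_j$.

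If $r>m$, then $s_1,\dots,s_{m+1}$ have no common zero and define a finite morphism $F\to\bP^m$ of degree $1$. This is an isomorphism, contrary to the ampleness of $K_F$. Hence $r\leq m$.

Let $\eta\in F$ be the generic point of the image of $Z_r$. The intersection cycle of the divisors of $s_1,\dots,s_r$ has degree $1$, so the parameter ideal $(s_1,\dots,s_r)\subset\OO_{F,\eta}$ has multiplicity $1$. An unmixed local ring of multiplicity $1$ is regular \cite[Theorem 40.6]{Nag}. Thus $\OO_{F,\eta}$ is regular, and $s_1,\dots,s_r$ generate its maximal ideal.

It follows that, near $\eta$, each $Z_j$ is a smooth divisor in the smooth variety $Z_{j-1}$. Starting from $(F,0)$, apply both parts of Lemma \ref{adj} $r$ times. At each step the boundary already present is zero near $\eta$, so the next divisor has coefficient exactly $1$ and the next different is again zero near $\eta$. We obtain a pair $(Z_r,\Theta)$ of type $(r+1,W)$ and dimension $m-r$. Theorem \ref{key} gives $n\,h(Z_r)\geq W$, while (\ref{cut}) gives $h(F)\geq W+h(Z_r)$.
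\end{proof}

\begin{thm}\label{two}
If $v=2$, then $h(F)\geq\frac{4n-2}{3n-3}W$.
\end{thm}

\begin{proof}
Write $\sigma=\frac{4n-2}{3n-3}=\frac{4m+2}{3m}<2$. By (\ref{top}) we may assume $r\geq2$. By (\ref{flat}) we have $v_0=\dots=v_{d-1}=2$. In view of (\ref{red}), it suffices to prove
\begin{equation}\label{goal}
h(V)\geq\sigma(w_1+\dots+w_p).
\end{equation}
We have $1\leq p-1\leq v_d\leq2$. If $(p,v_d)=(2,2)$, then Lemma \ref{xiao} gives $h(V)\geq2(w_1+w_2)$. So assume that $(p,v_d)$ is $(2,1)$ or $(3,2)$.

\medskip
{\it Step 1. The pair $(V,0)$ has type $(d,0)$, and $k\geq2$.}

Let $1\leq j\leq d-1$. Since $v_j=v_{j-1}$, the system $E$ has no fixed part on $V_{j-1}$. So the divisor of $s_{r-j+1}$ on $V_{j-1}$ is a prime Cartier divisor $S$ with normalization $V_j$. We claim that $S$ is regular in codimension $1$. Outside the base locus of $E$, this is Bertini's theorem for normal varieties.

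Let $x$ be a point of codimension $1$ in $S$ which lies in the base locus. Every prime divisor of $V_j$ over $x$ is a fixed component of $E|_{V_j}$. The fixed part has degree $v_j-v_{j+1}\leq1$. So there is exactly one such divisor, and it has degree $1$ and multiplicity $1$ in the fixed part. The normalization of $\OO_{S,x}$ is therefore a discrete valuation ring with the same residue field as $\OO_{S,x}$, and some section in $E$ gives a uniformizer lying in $\OO_{S,x}$. By Nakayama's lemma the two rings are equal. This proves the claim.

As $S$ is Cartier, $V_{j-1}$ is also regular at all points of codimension $1$ in $S$. Hence $\Diff_{V_j}(0)=0$. By Lemma \ref{adj} and induction, $(V_j,0)$ has type $(j+1,0)$.

In particular $K_V\equiv dL$ is ample. If $V$ were a curve, it would carry a linear series of degree and dimension $p-1\geq1$, and would be rational. So $k\geq2$.

\medskip
{\it Step 2. The case where $p=2$ and $\dv(s_1|_V)$ is reduced.}

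The fixed part of $E|_V$ is a prime divisor $Z$ of degree $1$, and $\dv(s_1|_V)=Z+\Gamma$ with $\Gamma\neq Z$ prime of degree $1$. As $s_2|_\Gamma\neq0$, we have $h(\Gamma)\geq w_2$. By Lemma \ref{adj}, $Z^\nu$ carries a pair of type $(d+1,w_1)$. Since $\dim Z=k-1$ and $d+k=n$, Theorem \ref{key} gives $h(Z)\geq w_1/n$. Thus
$$h(V)\geq\Big(2+\frac1n\Big)w_1+w_2\geq\frac{3n+1}{2n}(w_1+w_2).$$
This implies (\ref{goal}), because
$$(3n+1)(3n-3)-2n(4n-2)=(n-3)(n+1)\geq0.$$

\medskip
{\it Step 3. The structure of $V$ in the remaining cases.}

There is a linear pencil $\Lambda$ of Weil divisors of degree $1$ on $V$ such that every divisor of $E|_V$ is a sum of two members of $\Lambda$. Indeed, if $p=2$, then $\dv(s_1|_V)=2Z$ with $Z$ the fixed part. We take $\Lambda$ to be the moving part, which contains $Z$ as a member. If $p=3$, then $E|_V$ has no fixed part and maps $V$ onto a conic. We take the pencil given by the points of the conic. In both cases every $\Gamma\in\Lambda$ is prime, and $2\Gamma\sim L$ is Cartier.

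The section $s_2$ is general in $E_2$, whose image in $E|_V$ has dimension at least $2$. A general member of a pencil of binary quadratic forms has distinct roots. Hence
$$\dv(s_2|_V)=\Gamma_1+\Gamma_2,\qquad \Gamma_1,\Gamma_2\in\Lambda,\quad\Gamma_1\neq\Gamma_2 .$$
As $k\geq2$, the intersection $(2\Gamma_1)\cdot(2\Gamma_2)$ is an effective cycle of codimension $2$ and degree $2$. Let $Y$ be one of its components, $e$ its multiplicity, and $R=\OO_{V,Y}$.

Consider the double cover $\widetilde R=R\oplus R(\Gamma_1)$ defined by a trivialization of $R(2\Gamma_1)$. It is \'etale in codimension $1$ and normal of dimension $2$, hence Cohen--Macaulay. The members $\Gamma_1,\Gamma_2$ of $\Lambda$ correspond to elements $\tau_1,\tau_2\in R(\Gamma_1)$, whose squares are local equations of $2\Gamma_1$ and $2\Gamma_2$. Since $\widetilde R$ has rank $2$ over $R$,
$$2e=\operatorname{length}_R\widetilde R/(\tau_1^2,\tau_2^2)=4\operatorname{length}_R\widetilde R/(\tau_1,\tau_2).$$
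But $e\deg Y\leq2$. Hence $e=2$, $\deg Y=1$, and the last length is $1$. So $\widetilde R$ is a regular local ring with parameters $\tau_1,\tau_2$, on which the covering involution acts by $-1$. This has two consequences.
\begin{itemize}
\item[(i)] Every member of $\Lambda$ contains $Y$, since it is defined by a linear combination of $\tau_1$ and $\tau_2$.
\item[(ii)] $\Gamma_1$ is regular at the generic point of $Y$, and $Y$ has coefficient $1$ in $\Diff_{\Gamma_1^\nu}(\Gamma_2)$. Indeed, the $A_1$ singularity contributes $\frac12$ and $\Gamma_2$ contributes $\frac12$.
\end{itemize}

\medskip
{\it Step 4. The estimate of heights.}

By Step 1 and Lemma \ref{adj}, the pair $(\Gamma_1^\nu,\Diff_{\Gamma_1^\nu}(\Gamma_2))$ has type $(d+1,w_2)$. By (ii) we may apply Lemma \ref{adj}(2) once more, without cutting by a further section. So $Y^\nu$ carries a pair of the same type. Since $\dim Y=k-2$ and $\dim\Gamma_1=k-1$, Theorem \ref{key} gives
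$$m\,h(Y)\geq w_2,\qquad (m+1)\,h(\Gamma_1)\geq w_2+h(Y).$$
The same holds for $\Gamma_2$. Hence
\begin{equation}\label{hy}
h(Y),\ h(\Gamma_1),\ h(\Gamma_2)\ \geq\ \frac{w_2}{m}.
\end{equation}
If $\Gamma\in\Lambda$ and $s_i|_\Gamma\neq0$ for some $i\leq p$, then $s_i|_\Gamma$ vanishes along $Y$ by (i). So (\ref{cut}) gives
\begin{equation}\label{hg}
h(\Gamma)\geq w_i+\frac{w_2}{m}.
\end{equation}

Put $t=w_3$ if $p=3$, and $t=0$ if $p=2$. Then every $\Gamma\in\Lambda$ satisfies $h(\Gamma)\geq t+w_2/m$. This follows from (\ref{hg}) unless $p=2$ and $\Gamma$ is the fixed part $Z$. In that case $\Gamma$ is $\Gamma_1$ or $\Gamma_2$, and it follows from (\ref{hy}).

Now apply (\ref{cut}) on $V$, first to $s_1$ and then to $s_2$. For the latter, note that $s_1$ is non-zero on at least one of $\Gamma_1,\Gamma_2$, to which (\ref{hg}) applies with $i=1$. We get
\begin{align*}
h(V)&\geq2(w_1+t)+\frac{2w_2}{m},\\
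h(V)&\geq(w_1+t)+2w_2+\frac{2w_2}{m}.
\end{align*}
Multiplying these by $\frac{m+2}{3m}$ and $\frac{2m-2}{3m}$ and adding them, we find
$$h(V)\geq\frac{4m+2}{3m}(w_1+w_2+t),$$
which is (\ref{goal}).
\end{proof}

We turn to sharpness. Let $\bP\to\bP^1$ be the weighted projective bundle with base coordinates $t_0,t_1$ of bidegree $(0,1)$ and fibre coordinates of bidegrees $(a_i,-b_i)$, $0\leq i\leq N$, where $a_i>0$ and $b_i\geq0$. The class $L=(1,0)$ is nef and relatively ample, and $\Phi=(0,1)$. From the relation $\prod_i(a_iL-b_i\Phi)=0$ one obtains
\begin{equation}\label{toric}
L^N\cdot\Phi=\frac1{\prod a_i},\qquad L^{N+1}=\frac{\sum b_i/a_i}{\prod a_i}.
\end{equation}
The first example is of a known kind; compare \cite{Kob, CL, HZ, CTV}.

\begin{exmp}\label{odd}
Let $n$ be odd and $c=n+2$. Take fibre coordinates $x_1,\dots,x_m$ of bidegree $(1,-n)$, $y$ of bidegree $(2,-2m)$ and $z$ of bidegree $(c,-cm)$. Define $X\subset\bP$ by
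$$z^2=y^c+\sum_{i=1}^m g_i(t_0,t_1)\,x_i^{2c},$$
where the $g_i$ are forms of degree $2c$ whose product has simple zeros. As $c$ is odd, $X$ avoids the points of $\bP$ with non-trivial stabilizer, and it is smooth by the Jacobian criterion. By adjunction $K_{X/\bP^1}=L$, so $f_*\omega_{X/\bP^1}=\OO(n)^{\oplus m}$ has degree $mn$. By (\ref{toric}),
$$K_{X/\bP^1}^n=2c\,(L-m\Phi)\cdot L^n=m(n+1).$$
\end{exmp}

\begin{exmp}\label{even}
Let $n\geq4$ be even and $c=n+1$. Take fibre coordinates $x_1,x_2,x_3$ of bidegree $(1,-m)$, $u_1,\dots,u_{m-2}$ of bidegree $(1,0)$, $y$ of bidegree $(2,-2)$ and $z$ of bidegree $(c,-c)$. Define $X\subset\bP$ by
$$x_1x_3=x_2^2,\qquad z^2=\psi:=y^c+x_2^2y^2q(u)+g(t,x).$$
Here $q$ is a general form of degree $2c-6$, and $g$ is a general form of degree $2c$ in $x$ and $2c(m-1)$ in $t$. Again $X$ avoids the points with non-trivial stabilizer. So its fibres $X_t$ are local complete intersections, and adjunction gives $K_{X/\bP^1}=L$. We check that every $X_t$ is normal and log canonical.

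Where $x\neq0$, we may use $u,y,z$ and a parameter $\zeta$ on the conic as coordinates. At a singular point of $X_t$, Euler's formula in $u$ gives $x_2^2y^2q=0$, and then $y\,\partial\psi/\partial y=0$ gives $y=0$. So $z=0$ and $\zeta$ is a multiple root of $g(t,\cdot)$. As $g$ is general, such roots are exactly double for all $t$. Thus these singular points have codimension at least $2$. The local equation at each of them has quadratic part of rank at least $2$, so they are log canonical.

The locus $x=0$ also has codimension $2$ in $X_t$, so $X_t$ is normal. The affine cone over $X_t$ is the double cover of $T=\{x_1x_3=x_2^2\}\times{\mathbb A}^{m-2}\times{\mathbb A}^1$ branched along $\psi=0$. It remains to see that $(T,\frac12\dv\psi)$ is log canonical at the points with $x=y=0$ and $u\neq0$. Rescaling $(x,y)$ fixes these points and degenerates the pair to
$$\Big(T,\ \dv x_2+\dv y+\tfrac12\dv q\Big).$$
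Where $u\neq0$, this is a product of two toric pairs and a log smooth pair, so it is log canonical. The assertion follows by semicontinuity.

Finally, $f_*\omega_{X/\bP^1}=\OO(m)^{\oplus3}\oplus\OO^{\oplus(m-2)}$ has degree $3n-3$, and (\ref{toric}) gives
$$K_{X/\bP^1}^n=4c\,(L-m\Phi)(L-\Phi)\cdot L^n=2\big((3m+2)-(m+1)\big)=4n-2 .$$
\end{exmp}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varepsilon\to0$ in Theorem \ref{one}, Theorem \ref{two} and Proposition \ref{large}. If $n$ is odd, they give the constants $\frac{n+1}{n}$ for $v=1$, $\frac{4n-2}{3n-3}$ for $v=2$, and at least $\frac32$ for $v\geq3$. The last two exceed $\frac43\geq\frac{n+1}{n}$.

Suppose that $n$ is even. On a resolution $\widetilde F$ of $F$, the number
$$(K_{\widetilde F}+(m-1)L)\cdot L^{m-1}=mv$$
is even, since the sectional genus of a line bundle is an integer. As $m$ is odd, $v$ is even. For $v=2$ the constant is $\frac{4n-2}{3n-3}$. For $v\geq4$ it is at least $\frac85>\frac{14}{9}\geq\frac{4n-2}{3n-3}$.

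This proves the inequality and the assertion on $K_F^{n-1}$ in the case of equality. Examples \ref{odd} and \ref{even} attain equality.
\end{proof}

The fibres in Example \ref{even} are singular, so the following question remains.

\begin{op}
Let $n\geq4$ be even. What is the sharp constant in Theorem \ref{main} if $F$ is required to have canonical singularities? If $F$ is smooth, is it true that $K_{X/B}^n\geq2\deg f_*\omega_{X/B}$?
\end{op}

\end{document}
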